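\documentclass[12pt,a4paper,fleqn]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{\textbf{Unavoidably strange recursion operators for a family of coupled Korteweg--de~Vries equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
All recursion operators are found for an $n$-component integrable system, which is the Korteweg--de~Vries equation for $n=1$ and the system of Karasu, Karasu and Sakovich for $n=2$. The rational ones are exactly the rational functions of a single operator. For $n\geq2$, no nonconstant recursion operator can be written in terms of $D_x^{-1}$, even if quadratures, exponentials and algebraic functions are allowed in its coefficients. The obstruction is a simple differential Galois group.
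\end{abstract}

\section{Introduction}

The system of coupled Korteweg--de~Vries (KdV) equations
\begin{align}
u_t&=4u_{xxx}-v_{xxx}-12uu_x+vu_x+2uv_x,\nonumber\\
v_t&=9u_{xxx}-2v_{xxx}-12vu_x-6uv_x+4vv_x \label{sys}
\end{align}
was singled out, in other variables, by the Painlev\'e test \cite{K97}, and its zero-curvature representation (ZCR) was given in \cite{S99}. From that ZCR, Karasu (Kalkanl\i), Karasu and Sakovich \cite{KKS} derived a second-order recursion operator. They called it strange because it involves the inverse of $3D^3-4vD-2v_x$, where $D=D_x$. They noted that this inverse cannot be reduced to $D^{-1}$ in local variables, whereas
\begin{equation}
(3D^3-4vD-2v_x)^{-1}=\tfrac13w^2D^{-1}w^{-2}D^{-1}w^{-2}D^{-1}w^2,\quad 3w_{xx}=vw. \label{fac}
\end{equation}

Later, Sergyeyev \cite{Ser} proved that this recursion operator is a ratio of two compatible Hamiltonian operators and generates local commuting flows. He also brought it to the weakly nonlocal form \cite{MN}, a differential operator plus a finite sum of terms $aD^{-1}b$, by means of nonlocal variables which include $w$. A rational recursion operator that is not weakly nonlocal is known for the Calogero--Degasperis--Ibragimov--Shabat equation as well \cite{Car}.

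The results of \cite{KKS,Ser} concern one particular operator. They do not exclude that (\ref{sys}) has another recursion operator of the usual kind, perhaps of a higher order or dependent on $x$ and $t$. Here we exclude this by finding all recursion operators, and we do so for an infinite family of systems containing (\ref{sys}).

We use the following terms. Let $\mathcal A$ be the algebra of differential polynomials over $\mathbb C$, and $F$ its field of fractions. Let $\mathcal F$ be the field of local functions, i.e.\ of germs of meromorphic functions of $x$, $t$ and finitely many jet variables, and let $\mathcal F_0$ consist of those not containing $t$. An operator is a matrix of formal series $\sum_{j\leq s}a_jD^j$. A \emph{formal recursion operator} of a system with the Fr\'echet derivative $H$ is an operator $S$ with coefficients in $\mathcal F$ such that
\begin{equation}
D_tS=[H,S]. \label{rec}
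\end{equation}
It is \emph{rational} if it is a quotient of two differential operators. We call $S$ \emph{integro-differential over} a differential field $K$ if its entries lie in the ring generated by $K$, $D$ and $D^{-1}$. Extensions of $F$ and $\mathcal F_0$ are assumed to have no new constants. An extension is Liouvillian if it is obtained by adjoining finitely many integrals, exponentials of integrals and algebraic elements.

For every $n\geq1$ we construct an $n$-component system from the linear problem $A\psi=zB\psi$, where $A$ and $B$ have the orders $n+1$ and $n$, one being self-adjoint and the other skew-adjoint. Our results for this system are as follows.
\begin{enumerate}
\item[I.] It has a rational recursion operator $R$ which generates an infinite hierarchy of local commuting flows. For $n=2$, the system is (\ref{sys}) and $R$ is the operator of \cite{KKS}.
\item[II.] Its formal recursion operators are exactly the Laurent series in $R^{-1/2}$ with constant coefficients. The rational ones are exactly the operators $f(R)$, where $f$ is a rational function.
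\item[III.] For $n\geq2$, no formal recursion operator except the constants is integro-differential over a Liouvillian extension of $\mathcal F_0$. In particular, none is weakly nonlocal.
\item[IV.] Let $n\geq2$, and let $f$ be a nonconstant polynomial. Then $f(R)$ is integro-differential over $K\supset F$ if and only if the Galois group of $B$ over $K$ consists of scalar multiples of unipotent matrices. Over $\mathcal F_0$ this group is $\mathrm{Sp}_n$ for even $n$ and $\mathrm{SO}_n$ for odd $n$. For $n=2$, the condition means that $K$ contains $w^2$ for some $w\neq0$ as in (\ref{fac}).
\end{enumerate}

Several of our tools are borrowed. Lax operators $B^{-1}A$ are the rational reductions of the KP hierarchy \cite{Kri,Dic}; for their dispersionless analogues, recursion operators were found in \cite{Zhe}. Recursion operators were derived from Lax pairs in \cite{GKS,Mar}, and the link between triangular ZCRs and expressions in $D^{-1}$ is due to Marvan \cite{Mar}. We also use gauge fixing in the manner of \cite{DS} and the formal diagonalization of the symmetry approach \cite{MSY}.

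Section~2 introduces the systems, and Section~3 gives the Galois groups we need. The operator $R$ is constructed in Section~4. Formal and rational recursion operators are classified in Sections~5 and~6, and their nonlocal parts are studied in Section~7. Some open points are collected in Section~8.

\section{Family of systems}

Let us start from the operators
\begin{equation}
B=D^n+\sum_{j=1}^nb_jD^{j-1},\quad A=DB+\sum_{j=1}^nc_jD^{j-1} \label{gen}
\end{equation}
with $2n$ arbitrary coefficients. Both $L=B^{-1}A$ and $\tilde L=AB^{-1}$ have the form $D+O(D^{-1})$. Denote the differential parts of $L^k$ and $\tilde L^k$ by $P_k$ and $\tilde P_k$, and consider the flows
\begin{equation}
A_t=\tilde P_kA-AP_k,\quad B_t=\tilde P_kB-BP_k,\quad k=1,2,\ldots. \label{flo}
\end{equation}
Since $\tilde L^kA=AL^k$ and $\tilde L^kB=BL^k$, the right-hand sides have orders at most $n$ and $n-1$, with the same coefficient $\res(L^k-\tilde L^k)$ at these orders. Hence (\ref{flo}) is a polynomial evolution system for the $b_j$ and $c_j$. We denote its right-hand side by $h_k$. It is homogeneous if $D$, $B$ and $A$ have the weights $1$, $n$ and $n+1$. The flows imply $L_t=[P_k,L]$ and $\tilde L_t=[\tilde P_k,\tilde L]$. Therefore both the $P_k$ and the $\tilde P_k$ satisfy the Zakharov--Shabat equations \cite{DicB}, and the flows commute.

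The involution
\begin{equation}
\theta:\ (A,B)\mapsto\left((-1)^{n+1}A^*,(-1)^nB^*\right)
\end{equation}
sends $L$ to $-\tilde L^*$ and $\tilde L$ to $-L^*$, so it commutes with the flows of odd $k$. Put
\[
\langle y\rangle_j=\tfrac12\left(D^ayD^b+D^byD^a\right),\quad a+b=j,\quad |a-b|\leq1,
\]
so that $\langle y\rangle_j^*=(-1)^j\langle y\rangle_j$. The coefficients of $A$ and $B$, expanded in such terms, can replace the $b_j$ and $c_j$ as coordinates. Then $\theta$ preserves $n$ coordinates and changes the sign of the other $n$. Its fixed points are
\begin{equation}
A=D^{n+1}+\sum_{1\leq j\leq(n+1)/2}\langle u_j\rangle_{n+1-2j},\quad
B=D^n+\sum_{1\leq j\leq n/2}\langle v_j\rangle_{n-2j}. \label{red}
\end{equation}
The flows of odd $k$ restrict to these operators, and $k=1$ gives the translation in $x$. The system we study is the flow $k=3$:
\begin{gather}
A_t=-P^*A-AP,\quad B_t=-P^*B-BP,\nonumber\\
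P=D^3+3(u_1-v_1)D+\tfrac32\left(nv_1-(n-1)u_1\right)_x. \label{our}
\end{gather}

For $n=1$, where $v_1=0$, this is the KdV equation. For $n=2$ we put $u_1=-2u$ and $v_1=-v/3$. Then
\[
A=D^3-2uD-u_x,\quad B=D^2-\tfrac13v,\quad P=D^3+(v-6u)D+3u_x-v_x,
\]
and (\ref{our}) is precisely (\ref{sys}). For $n=3$, with $(u_1,v_1,u_2)=(u,v,q)$ and $y=3u-\frac92v$, we get
\begin{align*}
u_t&=10u_{xxx}-15v_{xxx}+3q_x+6uu_x-3vu_x-6uv_x,\\
v_t&=6u_{xxx}-8v_{xxx}+6vu_x+3uv_x-12vv_x,\\
q_t&=q_{xxx}+3(u-v)q_x+(9u_x-12v_x)q+y_{xxxxx}+(uy_{xx})_x.
\end{align*}

The flow (\ref{flo}) is the compatibility condition of $A\psi=zB\psi$ and $\psi_t=P_k\psi$. In terms of $\Psi=(B\psi,\psi,D\psi,\ldots,D^{n-1}\psi)^{\mathrm T}$, these equations read $\Psi_x=X\Psi$ and $\Psi_t=T_k\Psi$, and we have the ZCR
\begin{equation}
D_tX=DT_k-[X,T_k],\quad X=\begin{pmatrix}z&-c\\ e&\mathsf B\end{pmatrix}. \label{zcr}
\end{equation}
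Here $c=(c_1,\ldots,c_n)$ and $e=(0,\ldots,0,1)^{\mathrm T}$, and $\mathsf B$ is the companion matrix with units above the diagonal and the last row $-b=-(b_1,\ldots,b_n)$. The matrix $T_k$ is polynomial in $z$, which has weight $1$. Note that $(B\psi)_t=\tilde P_kB\psi$, and that $D^{n+j}\psi$, expressed through $\Psi$, has degree at most $j$ in $z$. It follows that
\begin{equation}
T_k=z^kE+O(z^{k-1}),\quad E=\diag(1,0,\ldots,0). \label{top}
\end{equation}
From now on, all coefficients are evaluated at (\ref{red}).

\section{Galois groups}

We use three facts from \cite[Chapters 1 and 2]{PS}. The differential modules obtained from a linear system by tensor operations and subquotients correspond to the representations of its Galois group. An extension of the base field replaces the group by a subgroup. A system is solvable in a Liouvillian extension if and only if the identity component of its group is solvable.

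Let $n\geq2$. The operators $A$ and $B$ have the form
\begin{equation}
D^m+\sum_{1\leq j\leq m/2}\langle w_j\rangle_{m-2j},\quad m\geq2. \label{ty1}
\end{equation}
For $z_0\neq0$, the shift $D\mapsto D+z_0/(n+1)$ brings $A-z_0B$ to the form
\begin{equation}
D^m+\sum_{j=1}^{m-1}w_jD^{m-1-j},\quad m=n+1. \label{ty2}
\end{equation}
In this case the $w_j$ are related to $u_1,v_1,u_2,\ldots$ by an invertible triangular change of dependent variables. The shift does not affect the system $Y_x=[X(z_0),Y]$.

Each of (\ref{ty1}) and (\ref{ty2}) is equivalent to a system
\begin{equation}
y_x=\Bigl(J_0+\sum_{j\geq1}w_jJ_j\Bigr)y, \label{mat}
\end{equation}
where $J_0$ has units above the diagonal and the other $J_j$ are constant and strictly lower triangular. A term $D^awD^b$ of the operator corresponds to the entry $-w$ at the place $(m-a,b+1)$.

Let $\mathfrak g$ be the Lie algebra generated by all the $J_j$. The subspaces invariant under $J_0$ are spanned by the first $i$ unit vectors. The last matrix $J_j$ has nonzero entries either at $(m,1)$, or at $(m-1,1)$ and $(m,2)$ with $m\geq3$. So it preserves none of these subspaces with $0<i<m$. Thus $\mathfrak g$ is irreducible and traceless, hence semisimple. It is simple: otherwise $\mathbb C^m$ would be a tensor product with $m=m_1m_2$ and $m_1,m_2\geq2$, and we would have $J_0^{m_1+m_2-1}=0$, although $m_1+m_2-1<m$.

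For (\ref{ty1}), all the $J_j$ preserve the bilinear form with alternating signs on the antidiagonal. The characteristic polynomial $p^m+\sum w_jp^{m-2j}$ has $\lfloor m/2\rfloor$ independent coefficients. So $\mathfrak g$ is an irreducible subalgebra of full rank in $\mathfrak{sp}_m$ ($m$ even) or $\mathfrak{so}_m$ ($m$ odd), and therefore coincides with that algebra.

Let $G\subset\mathrm{SL}_m$ be the connected group with the Lie algebra $\mathfrak g$, and let $K_0$ be $F$ or $\mathcal F_0$. Extend $D$ to the field $K_0(G)$ of rational functions on $G$ by requiring the generic point of $G$ to satisfy (\ref{mat}). The extended derivation is $D+\hat J_0+\sum w_j\hat J_j$, where the $\hat J_j$ are the right-invariant vector fields.

Suppose it annihilates a function $a$. Then $a$ contains no jet variables, since a highest derivative present in $a$ would produce an uncancelled derivative of the next order. Collecting the coefficients of the $w_j$, we get $\hat J_ja=0$ for $j\geq1$ and $(\partial_x+\hat J_0)a=0$. Hence $a$ is annihilated by the fields of all $(\ad J_0)^iJ_j$, $j\geq1$. These matrices generate a nonzero ideal, which is $\mathfrak g$, so $a\in\mathbb C$. Consequently $K_0(G)$ is a Picard--Vessiot extension, on which $G$ acts by right translations.

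Thus, \emph{over both $F$ and $\mathcal F_0$, the Galois group of (\ref{ty1}) or (\ref{ty2}) is the connected, simple and irreducible group $G$.} Applying Schur's lemma to $B$ at fixed values of $t$, we obtain
\begin{equation}
Y_x=[\mathsf B,Y],\quad Y\in\mathfrak{gl}_n(\mathcal F)\quad\Longrightarrow\quad Y=\phi(t)I. \label{sch}
\end{equation}
This is trivially true for $n=1$ as well.

\section{Recursion of symmetries and systems}

Let $\mathcal M=\mathcal F((D^{-1}))$. Functions and $D$ act on $\mathcal M$ by left multiplication, and $D_t$ acts on the coefficients. Every operator is determined by its action on columns over $\mathcal M$. We consider variations $\xi=(\delta b,\delta c)\in\mathcal M^{2n}$, not restricted by the involution, and denote the corresponding variation of $X$ by $\delta X(\xi)$. Put
\begin{equation}
\nabla=D-\ad X,\quad \mathcal E=\mathfrak{gl}_{n+1}(\mathcal M)[z]\big/\nabla\bigl(\mathfrak{gl}_{n+1}(\mathcal M)[z]\bigr).
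\end{equation}
The recursion operator will be the multiplication by $z^2$ in $\mathcal E$.

We mark the block-diagonal and off-diagonal parts of a matrix by the subscripts $d$ and $o$, and write $X=zE+X_d+X_o$ with $X_d=\diag(0,\mathsf B)$. The operator $\nabla_d=D-\ad X_d$ is invertible. The operator $\sigma=\ad E$ equals $1$ on the off-diagonal row and $-1$ on the off-diagonal column. We have
\begin{equation}
(\nabla Z)_d=\nabla_dZ_d-[X_o,Z_o],\quad(\nabla Z)_o=(\nabla_d-z\sigma)Z_o-[X_o,Z_d]. \label{com}
\end{equation}
Hence any $Y$ has the same class in $\mathcal E$ as the off-diagonal matrix
\[
\pi Y=Y-\nabla(\nabla_d^{-1}Y_d)=Y_o+[X_o,\nabla_d^{-1}Y_d],
\]
and
\begin{equation}
\pi\nabla Z=(\Omega-z)\sigma Z_o,\quad\Omega=\left(\nabla_d-\ad X_o\,\nabla_d^{-1}\ad X_o\right)\sigma. \label{ome}
\end{equation}
Division by $z-\Omega$ now shows that every class in $\mathcal E$ contains exactly one off-diagonal matrix independent of $z$, and that $z$ acts on such matrices as $\Omega$. The operator $\Omega$ is a covariant form of the recursion operator of the vector nonlinear Schr\"odinger equation \cite{FK}.

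Put $\Gamma\xi=\pi\,\delta X(\xi)$. To invert $\Gamma$, take an off-diagonal $Y$ with the row $y$ and the column $y'$. For an $n\times n$ matrix $W$ we have
\[
Y+\nabla\diag(0,W)=\begin{pmatrix}0&y+cW\\ y'+We&W_x-[\mathsf B,W]\end{pmatrix}.
\]
This has the form $\delta X(\xi)$ if and only if the rows $W_i$ of $W$ satisfy
\[
W_{i+1}=DW_i+W_i\mathsf B\quad(i<n),\qquad We=-y'.
\]
By the first relations, $W_{in}$ equals $W_{1,n+1-i}$ plus a differential expression in the $W_{1j}$ with $j>n+1-i$. So the second relation determines $W$ uniquely and without integration. We get $\xi=\Delta Y$, where $\Delta$ is a differential operator over $\mathcal A$ and $\Gamma\Delta=I$. Since these are square matrices over a skew field, $\Delta\Gamma=I$ too. Thus $\xi\mapsto\delta X(\xi)$ identifies $\mathcal M^{2n}$ with $\mathcal E$, and $z$ acts on $\mathcal M^{2n}$ as
\begin{equation}
\Lambda=\Delta\Omega\Gamma. \label{lam}
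\end{equation}

Let $k$ be odd, and let $\hat H$ be the Fr\'echet derivative of the unrestricted flow (\ref{flo}). Linearization of (\ref{zcr}) gives
\[
\delta X(\hat H\xi)=\nabla\,\delta T_k+[T_k,\delta X(\xi)].
\]
Hence $D_t-\hat H$ acts on $\mathcal E$ as $D_t-\ad T_k$, which commutes with $\nabla$ by (\ref{zcr}), and obviously with $z$. Therefore $D_t\Lambda=[\hat H,\Lambda]$.

Next we take the involution into account. It sends $A-zB$ to the operator $(-1)^{n+1}(A+zB)^*$. By the Lagrange identity for an operator and its adjoint, the image of $X$ is
\[
X^\theta(z)=g_xg^{-1}-gX(-z)^{\mathrm T}g^{-1},
\]
where $g$ and $g^{-1}$ are polynomial in $z$ and in the jets of $b$ and $c$. Varying this identity at a fixed point of $\theta$, we find
\[
\delta X(\theta\xi)=\nabla(\delta g\,g^{-1})-g\,\delta X(\xi)^{\mathrm T}g^{-1}.
\]
The map $Y(z)\mapsto-gY(-z)^{\mathrm T}g^{-1}$ commutes with $\nabla$ and anticommutes with $z$. Consequently $\theta\Lambda=-\Lambda\theta$, whereas $\theta\hat H=\hat H\theta$. In the coordinates where $\theta=\diag(I,-I)$, we have
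\begin{equation}
\hat H=\begin{pmatrix}H&0\\0&H'\end{pmatrix},\quad
\Lambda=\begin{pmatrix}0&\Lambda_{12}\\\Lambda_{21}&0\end{pmatrix},\quad
R=\Lambda_{12}\Lambda_{21}, \label{opr}
\end{equation}
where $H$ is the Fr\'echet derivative of the restricted flow, and the last equality defines $R$. Thus, \emph{$R$ is a rational operator of weight $2$, with coefficients in $\mathcal A$, which satisfies (\ref{rec}) for every odd flow.}

It remains to see that $R$ generates the flows. As in \cite{KKS}, an inverse operator applied to a local expression denotes a local preimage. For any $k\geq1$, the ZCR reads $\delta X(h_k)=\nabla T_k$, whence
\begin{equation}
z\,\delta X(h_k)-\delta X(h_{k+1})=\nabla Z,\quad Z=zT_k-T_{k+1}. \label{two}
\end{equation}
By (\ref{top}), the degree $l$ of $Z$ in $z$ is at most $k$. If $l\geq2$, then (\ref{com}) shows that the leading coefficient of $Z$ is block-diagonal and annihilated by $\nabla_d$. By (\ref{sch}), it is a constant diagonal matrix. This is impossible, because its diagonal entries have the positive weight $k+1-l$.

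So $Z=Z_0+zZ_{1,k}$, where $Z_{1,k}$ is block-diagonal and $\nabla_dZ_{1,k}=\delta X(h_k)_d$. The upper corner of $Z_{1,k}$ is a constant of weight $k$, hence zero. The local matrix $Y_k=\delta X(h_k)-\nabla Z_{1,k}$ therefore satisfies $Y_k=\Gamma h_k$ and $h_k=\Delta Y_k$. Now (\ref{two}) becomes
\[
zY_k-Y_{k+1}=\nabla(Z_0+Z_{1,k+1}),
\]
which by (\ref{com}) means $Y_{k+1}=\Omega Y_k$. Thus $h_{k+1}=\Lambda h_k$, and $h_{k+2}=Rh_k$ for all odd $k$.

\section{Formal recursion operators}

Let us bring $R$ and $H$ to a normal form. On the off-diagonal matrices, $D_t-\ad T_k$ acts as $D_t-H_o$. If $T_k=\sum z^jT^{(j)}$ and $k$ is odd, then (\ref{top}) gives
\[
H_o=\sum_j\Omega^j\pi\ad T^{(j)}=D^k+O(D^{k-1}).
\]
With respect to the splitting into the row and the column, $\Omega$ has the leading term $\diag(D,-D)$ and is block-diagonal up to $O(D^{-1})$. An off-diagonal term $YD^{-j}$ of $\Omega$ is removed by conjugation with $1+\frac12\sigma YD^{-j-1}$. So there is an operator $U=1+O(D^{-2})$ over $\mathcal A$ such that $U\Omega U^{-1}=\diag(\Omega_+,\Omega_-)$, where $\Omega_-=-D+\cdots$ and
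\begin{equation}
\Omega_+=D+\mathsf B^{\mathrm T}+VD^{-1}+\cdots,\quad\tr V=(n+1)(u_1-v_1). \label{omp}
\end{equation}
Indeed, by (\ref{ome}), $V$ acts on rows as $y\mapsto(ce)y+(ye)c$, and $ce=c_n=u_1-v_1$.

A comparison of leading coefficients shows that no nonzero operator intertwines $\Omega_+$ with $\Omega_-$, or anticommutes with one of them. Therefore, after conjugation by $U\Gamma$, the operator $D_t-\hat H$ becomes block-diagonal and $\theta$ becomes off-diagonal. The vectors fixed by $\theta$ then have the form $(\eta,\theta_{21}\eta)$, where $\theta_{21}$ is the lower block of $\theta$. Sending such a vector to $\eta$, we obtain an operator $\Phi$, invertible over $\mathcal A$, such that
\begin{equation}
\Phi R\Phi^{-1}=\Omega_+^2,\quad\Phi(D_t-H)\Phi^{-1}=D_t-H_+,\quad H_+=D^k+O(D^{k-1}). \label{nor}
\end{equation}
In particular, no odd flow vanishes. Since their weights differ, the hierarchy is infinite. We also obtain the square root $R^{1/2}=\Phi^{-1}\Omega_+\Phi$.

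Now let $k=3$. We have to solve $D_tS=[H_+,S]$, and we know that $\Omega_+$ is a solution. For any $S=YD^s+\cdots$,
\[
[\Omega_+,S]=Y'D^s+O(D^{s-1}),\quad Y'=Y_x+[\mathsf B^{\mathrm T},Y].
\]
By the transpose of (\ref{sch}), $Y'=0$ implies $Y=\phi(t)I$. The operator $[H_+-\Omega_+^3,\Omega_+]=D_t\Omega_+$ has order at most $0$. Hence $H_+=\Omega_+^3+\gamma\Omega_+^2+O(D)$ with a constant $\gamma$, and
\begin{equation}
[H_+,S]-D_tS=3Y'D^{s+2}+O(D^{s+1}). \label{key}
\end{equation}

Let $S\neq0$ be a solution of order $s$. By (\ref{key}), its leading coefficient is $\phi_0(t)I$ with $\phi_0\neq0$. For $S-\phi_0\Omega_+^s$, the left-hand side of (\ref{key}) equals $\dot\phi_0\Omega_+^s$. Using (\ref{key}) twice more, we get
\begin{equation}
S=\phi_0\Omega_+^s+\phi_1(t)\Omega_+^{s-1}+\left(\tfrac13x\dot\phi_0+\phi_2(t)\right)\Omega_+^{s-2}+O(D^{s-3}). \label{exp}
\end{equation}
Together with (\ref{omp}), this gives
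\[
\tr\res\left(S\Omega_+^{1-s}\right)=(n+1)\phi_0(u_1-v_1)+n\left(\tfrac13x\dot\phi_0+\phi_2\right),
\]
which is not a total derivative.

The commutator $[\Omega_+,S]$ is a solution too. Its product with any power of $\Omega_+$ is again a commutator, and $\tr\res$ of a commutator is a total derivative \cite{DicB}. By what has just been shown, this solution must vanish. On the other hand, (\ref{exp}) gives $[\Omega_+,S]=\frac13\dot\phi_0D^{s-2}+\cdots$. So $\phi_0$ is a constant, $S-\phi_0\Omega_+^s$ is a solution of a lower order, and the argument can be repeated.

Thus, \emph{the formal recursion operators of (\ref{our}) are exactly the operators $\chi(R^{1/2})$ with $\chi\in\mathbb C((z^{-1}))$.} All of them have coefficients in $\mathcal A$.

\section{Rational recursion operators}

Let us give constant values to the $u_j$ and $v_j$, set their derivatives to zero, and replace $D$ by a variable $\kappa$. This is a homomorphism from operators over $\mathcal A$ to matrices over $\mathbb C((\kappa^{-1}))$. We call the image $S(\kappa)$ the symbol of $S$.

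If $S$ is rational, so is its symbol. Indeed, for an entry $a$ of $S$, the negative parts of $a,Da,\ldots,D^ra$ are linearly dependent for some $r$. All minors of size $r+1$ formed from their coefficients are then zero in $\mathcal A$, and remain zero for the symbol. So $a(\kappa)$ times a nonzero polynomial is a polynomial.

By (\ref{com}) and (\ref{ome}), $(\Omega-z)\sigma$ is the Schur complement of the block $\nabla_d$ in $\nabla$. We take determinants of the symbols and use (\ref{lam}) and (\ref{opr}):
\begin{equation}
\det\left(z^2-R(\kappa)\right)=(-1)^n\,\frac{\prod_{i\neq j}(\kappa-p_i+p_j)}{\prod_{i\neq j}(\kappa-\beta_i+\beta_j)}. \label{det}
\end{equation}
Here the $p_i$ are the $n+1$ roots of $A(p)-zB(p)$, and the $\beta_i$ are the $n$ roots of $B(p)$.

Suppose that $S=\chi(R^{1/2})$ is rational. When all the constants are zero, (\ref{det}) equals $(z^2-\kappa^2)^n$. Since $\Omega_+(\kappa)=\kappa I+O(1)$, its only eigenvalue is $\kappa$, and
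\begin{equation}
\tr S(\kappa)=n\chi(\kappa). \label{tra}
\end{equation}
Hence $\chi$ is a rational function, $\chi(z)=f(z^2)+zf_1(z^2)$.

If $f_1\neq0$, then $R^{1/2}$ is rational, and $\det R(\kappa)$ is the square of a rational function for any constants. However, the nonzero roots of $A(p)$ come in pairs $\pm\alpha$. For generic constants, (\ref{det}) with $z=0$ shows that $\kappa=2\alpha$ is a simple zero of $\det R(\kappa)$. So $f_1=0$.

Thus, \emph{the rational recursion operators of (\ref{our}) are exactly the operators $f(R)$ with rational $f$.}

For $n=2$, the operator of \cite{KKS} is a rational recursion operator, and the trace of its symbol at $u=v=0$ is $2\kappa^2$. By (\ref{tra}), it coincides with $R$. This completes the proofs of I and II. In this case (\ref{det}) gives
\begin{align}
\tr R(\kappa)&=\frac{2\kappa^4-12u\kappa^2+4u^2+12uv-3v^2}{\kappa^2-\frac43v},\nonumber\\
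\det R(\kappa)&=\frac{(\kappa^2-2u)^2(\kappa^2-8u)}{\kappa^2-\frac43v}, \label{n2}
\end{align}
in agreement with the explicit expressions in \cite{KKS}.

\section{Nonlocal parts}

Let $n\geq2$, and let $f$ be a nonconstant rational function. We show first that the symbol of $f(R)$ has a pole at some $\kappa_0\neq0$.

The function $f$ has a pole $z_0^2$, which may be infinite. For generic constants, $A(p)$ and $B(p)$ are coprime, and the equation $A(p)/B(p)=z_0$ has two distinct simple finite roots. For $z_0=\infty$ they are roots of $B$, and this is where $n\geq2$ is needed. They extend to branches $p_1(z)$ and $p_2(z)$ near $z_0$, and
\[
\kappa(z)=p_1(z)-p_2(z)\to\kappa_0\neq0\quad\text{as }z\to z_0.
\]
The function $\kappa(z)$ is not constant, because a nonconstant rational function $A/B$ cannot be periodic. So, by (\ref{det}), $z^2$ is an eigenvalue of $R(\kappa(z))$ for $z\neq z_0$ close to $z_0$. The eigenvalue $f(z^2)$ of $f(R(\kappa(z)))$ is unbounded, and $\kappa_0$ is a pole of the symbol.

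In contrast, if an operator with coefficients in $\mathcal A$ is integro-differential over $F$, its symbol is a Laurent polynomial. To see this, let $\nu(a)$ be the least total number of differentiations in a monomial of $a\in\mathcal A$. Extend $\nu$ to a valuation of $F$; then $\nu(Da)\geq\nu(a)+1$. The series $\sum a_jD^j$ with $\nu(a_j)+j$ bounded below form a ring, which contains $F$, $D$ and $D^{-1}$. If such a series has coefficients in $\mathcal A$, all but finitely many of them vanish at constants. Consequently, \emph{$f(R)$ is not integro-differential over $F$.}

To pass to larger fields $K$, let $\mathcal N_K(S)$ be the left $K[D]$-submodule of $K((D^{-1}))/K[D]$ generated by the entries of $S$. It is finite-dimensional over $K$ exactly when $S$ is rational, and it has the following properties.
\begin{enumerate}
\item[(a)] For rational $S_1$ and $S_2$, the composition factors of $\mathcal N_K(S_1+S_2)$ and $\mathcal N_K(S_1S_2)$ occur among those of $\mathcal N_K(S_1)$ and $\mathcal N_K(S_2)$. For sums this is clear. For a product of entries $a_1a_2$, the module $K[D]a_1a_2$ taken modulo $K[D]a_2+K[D]$ is a quotient of $\mathcal N_K(a_1)$.
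\item[(b)] For a matrix $Y$ over $K$, the module $\mathcal N_K((D-Y)^{-1})$ is a sum of quotients of the module of the system $y_x=Yy$. Indeed, the columns of $(D-Y)^{-1}$ satisfy this system modulo $K[D]$.
\item[(c)] $S$ is integro-differential over $K$ if and only if $\mathcal N_K(S)$ is finite-dimensional and all its composition factors are trivial. Necessity follows from (a) and (b). Conversely, such a module has a basis with $Da_i\in\sum_{j<i}Ka_j+K[D]$, and the $a_i$ are found by successive applications of $D^{-1}$.
\item[(d)] If $S$ has coefficients in $F$, then $\mathcal N_K(S)=K\otimes_F\mathcal N_F(S)$, since linear independence of series is preserved under field extensions.
\end{enumerate}

The operator $f(R)$ is a block of $\Delta f(\Omega^2)\Gamma$. Up to a constant, $f(\Omega^2)$ is a product of factors $\Omega-z_1$ and $(\Omega-z_0)^{-1}$, where $z_0^2$ runs over the finite poles of $f$. The only inverse operator in $\Gamma$ and $\Omega$ is $\nabla_d^{-1}$, acting on block-diagonal matrices. The Schur complement formula shows that $\sigma(\Omega-z_0)^{-1}$ is a block of $\nabla^{-1}$ at $z=z_0$. By (a) and (b), every nontrivial composition factor of $\mathcal N_F(f(R))$ therefore comes from one of the systems
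\begin{equation}
Y_x=[\mathsf B,Y],\quad Y_x=[X(z_0),Y]. \label{adj}
\end{equation}
At least one such factor exists, by (c) and the result obtained over $F$. It corresponds to a nontrivial irreducible representation of one of the groups $G$ of Section~3. As $G$ is simple and irreducible, the kernel of this representation consists of scalar matrices.

Suppose now that $f(R)$ is integro-differential over $K$. By (c) and (d), the Galois group $G_K\subset G$ over $K$ acts unipotently in that representation. So the semisimple part of every element of $G_K$ is scalar, and $G_K$ is solvable. If $K$ were Liouvillian over $\mathcal F_0$, the system (\ref{mat}) would be solvable in a Liouvillian extension of $\mathcal F_0$. This is impossible, since its group over $\mathcal F_0$ is $G$.

Any formal recursion operator which is integro-differential over $K$ is rational by (c) and (d), and so has the form $f(R)$. A weakly nonlocal expression for it with coefficients in $\mathcal F$ would give one over $\mathcal F_0$ at a fixed value of $t$. Thus III is proved.

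If $f$ is a polynomial, only the first system in (\ref{adj}) occurs, and we have just shown that the condition in IV is necessary. Conversely, under this condition $G_K$ acts unipotently by conjugation on $\mathfrak{gl}_n$. Then the first system in (\ref{adj}) has only trivial composition factors over $K$, and (c) applies. For $n=2$, a subgroup of $\mathrm{SL}_2$ satisfies the condition exactly when it preserves some nonzero solution $w$ up to sign, i.e.\ when $w^2\in K$. This proves IV.

The same argument applies to the Hamiltonian operators of (\ref{sys}). Those found in \cite{Ser} are
\[
\Theta_0=\diag\left(D^3-2uD-u_x,\,-9D^3+12vD+6v_x\right),\quad\Theta_1=\tfrac13R\Theta_0,
\]
and both are weakly nonlocal. Let $\Theta$ be any weakly nonlocal Hamiltonian operator of (\ref{sys}), so that $D_t\Theta=H\Theta+\Theta H^*$. Then $\Theta\Theta_0^{-1}$ is a rational recursion operator, and $\Theta=f(R)\Theta_0$. As above, $\mathcal N_F(\Theta)$ has only trivial composition factors, so $\Theta(\kappa)$ is a Laurent polynomial. For generic constants, the symbol of $f(R)$ can therefore have, apart from $\kappa=0$, only simple poles at $\kappa^2=2u$ and $\kappa^2=\frac43v$.

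A pole of $f$ at zero would give a pole at $\kappa^2=8u$. A pole at a finite $z_0^2\neq0$ would give, for small $u$ and $v$, a pole close to $\kappa=z_0$. Hence $f$ is a polynomial. By (\ref{n2}), one eigenvalue of $R(\kappa)$ has a simple pole at $\kappa^2=\frac43v$, so the degree of $f$ is at most $1$. Thus, \emph{the weakly nonlocal Hamiltonian operators of (\ref{sys}) are exactly the linear combinations of $\Theta_0$ and $\Theta_1$.}

\section{Conclusion}

The unusual nonlocality found in \cite{KKS} is a property of the system (\ref{sys}) itself. No other choice of a nonconstant recursion operator avoids it, and no finite number of quadratures removes it. The variable $w^2$ in (\ref{fac}) is exactly what has to be adjoined to write $R$ in terms of $D^{-1}$. In the family (\ref{our}), the second-order equation for $w$ is replaced by the equation $B\psi=0$ of order $n$, with the group $\mathrm{Sp}_n$ or $\mathrm{SO}_n$. The KdV equation is the only member whose operator $R$ is weakly nonlocal.

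Our classification covers operators whose expansions in $D^{-1}$ have local coefficients. Operators with nonlocal coefficients in these expansions are outside its scope. We have not proved that $R$ is hereditary, or that (\ref{our}) is bi-Hamiltonian, for $n\geq3$; for $n=2$ both facts are due to \cite{Ser}. It would also be of interest to treat operators $A$ and $B$ whose orders differ by more than one.

\end{document}
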